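\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{reminder}[theorem]{Reminder}

\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\Aut{{\rm Aut}}
\def\lcm{{\rm lcm}}
\def\ord{{\rm ord}}

\title{The automorphism group of a rational projective surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the unit component of the automorphism group of an arbitrary normal rational projective surface in characteristic zero. Its unipotent radical is read off from a section and the degenerate fibres of a ruling. We then determine all algebraic subgroups of positive dimension of the plane Cremona group, connected or not, that are the full automorphism group of a rational surface. We also show that these surfaces have finitely generated Cox ring, characterize the almost homogeneous ones and count their additive actions.
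\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero. All surfaces are normal, irreducible and projective over $\KK$. For a rational surface $X$, the unit component $\Aut(X)^0$ is an affine algebraic group. Demazure~\cite{Dem} described it for toric $X$, and Hausen and Hummel~\cite{HH} for $\KK^*$-surfaces. We treat the general case, in which no torus needs to act, and then answer the inverse question of which groups occur.

We first introduce the data that enter the description. The minimal resolution $\tilde X$ of $X$ satisfies $\Aut(\tilde X)^0=\Aut(X)^0$. If $\tilde X$ has Picard number at most two, then $X$ is $\PP_2$, a Hirzebruch surface $\FF_n$ or $\PP_{1,1,n}$, and the group is classical. Otherwise $\tilde X$ has a \emph{marked ruling} $(\pi,S)$, by which we mean a morphism $\pi\colon\tilde X\to\PP_1$ with general fibre $\PP_1$ together with a section $S$ such that $S^2<0$.

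A reducible fibre $\pi^{-1}(c)=\sum m_EE$ is called \emph{degenerate}. Its dual graph is a tree, whose \emph{root} $R_c$ is the component meeting $S$. We give the edge between two components $E,E'$ the length
$$
\frac{1}{\lcm(m_E,m_{E'})}.
$$
The \emph{depth} $d(E)$ of a component is its distance from the root. The \emph{height} $h_c$ of the fibre is the maximal depth, and $h_c=0$ for a smooth fibre. Set
$$
\rho(\pi,S)\ :=\ \max\Bigl(0,\ 1-S^2-\sum_{c\in\PP_1}\lceil h_c\rceil\Bigr).
$$
Set $\zeta(\pi,S):=1$ if there is exactly one degenerate fibre and it has a component of multiplicity one such that all components lie within distance one of the path from the root to that component. Otherwise set $\zeta(\pi,S):=0$. A \emph{branch component} is a fibre component that meets at least three curves among $S$ and the other components of its fibre.

For $\rho\ge1$, $\zeta\in\{0,1\}$ and coprime integers $a\ge0$, $b\ge1$, consider the groups
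\begin{eqnarray*}
U_{\rho,\zeta}&:=&\{(x,y)\mapsto(x+\zeta r,\ y+p(x));\ r\in\KK,\ \deg p<\rho\},\\
\TT^2&:=&\{(x,y)\mapsto(s_1x,\ s_2y);\ s_1,s_2\in\KK^*\},\\
T_{a,b}&:=&\{(x,y)\mapsto(s^ax,\ s^by);\ s\in\KK^*\}.
\end{eqnarray*}

\begin{theorem}\label{thm:main}
Let $X$ be a rational surface such that $\tilde X$ has Picard number at least three. Then $\Aut(X)^0=U\rtimes T$ with a unipotent group $U$ and a torus $T$. The group $U$ is trivial if and only if $\rho(\pi,S)=0$ for all marked rulings of $\tilde X$.

Let $(\pi,S)$ be any marked ruling with $\rho:=\rho(\pi,S)>0$ and put $\zeta:=\zeta(\pi,S)$. Then there are generators $x,y$ of the function field of $X$ in which
$$
U\ =\ U_{\rho,\zeta}\ \cong\ \KK^\rho\rtimes\KK^\zeta
$$
and $T$ is given as follows.
\begin{enumerate}
\item[(i)] If there are no branch component and at most two degenerate fibres, then $T=\TT^2$.
\item[(ii)] If there are no branch component and at least three degenerate fibres, then $T=T_{0,1}$.
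\item[(iii)] If there is a branch component $B$, say over $c\in\PP_1$, then $T$ is trivial unless $X$ is a $\KK^*$-surface. In the latter case, $B$ is the only branch component and $T=T_{a,b}$ with
$$
a\ =\ m_B,\qquad b\ =\ m_B\bigl(\rho-1+\lceil h_c\rceil-d(B)\bigr)\ >\ a(\rho-1).
$$
\end{enumerate}
\end{theorem}

In particular, the existence of a non-trivial action of the additive group $\KK$ on a rational surface is a numerical condition. The surfaces with $T\ne1$ are the $\KK^*$-surfaces, classified by Orlik and Wagreich~\cite{OW}. Our second result solves the inverse problem in positive dimension.

\begin{theorem}\label{thm:inverse}
Let $H$ be an algebraic subgroup of positive dimension of the plane Cremona group. Then $H$ is birationally conjugate to the full automorphism group of a rational surface if and only if either $H$ is conjugate to $\Aut(\PP_2)$ or some $\Aut(\FF_n)$, or $H^0$ is conjugate to one of the groups
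\begin{enumerate}
\item[(i)] $T_{0,1}$ and $\TT^2$,
\item[(ii)] $U_{\rho,\zeta}$ and $U_{\rho,\zeta}\rtimes\TT^2$,
\item[(iii)] $U_{\rho,\zeta}\rtimes T_{a,b}$ with $a\ge\zeta$ and $b>a(\rho-1)$.
\end{enumerate}
In every case the surface can be chosen smooth.
\end{theorem}

So, in the solvable case, the finite group $H/H^0$ imposes no condition. Finite groups $H$ are not treated here.

The \emph{maximal} algebraic subgroups of the plane Cremona group were classified by Enriques in the connected case and by Blanc~\cite{Bl} in general. Brion~\cite{Br} realized every connected algebraic group $G$ as $\Aut(X)^0$ in dimension $2\dim G$. For surfaces without torus action, the group was known for special classes: for Gorenstein del Pezzo surfaces by Cheltsov and Prokhorov~\cite{CP} and Martin and Stadlmayr~\cite{MS}, and for compactifications of $\KK^2$ of Picard number one by Mondal~\cite{Mo}. The tables in~\cite{MS} also show that Theorem~\ref{thm:main} fails in characteristics two and three. Closest to our method is the work of Kovalenko, Perepechko and Zaidenberg~\cite{KPZ}, who describe the automorphisms of affine line fibrations on affine surfaces by means of Puiseux series. Our metric on a fibre is the stable metric of Baker and Nicaise~\cite{BN}. Its relation to log discrepancies, Lemma~\ref{lem:depth}, is familiar from~\cite{BN,FJ}.

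The study of $\KK^*$-surfaces in~\cite{HH} rests on finite generation of their Cox rings~\cite{HS}. This property holds for all surfaces considered here.

\begin{theorem}\label{thm:cox}
Let $X$ be a rational surface with $\Aut(X)^0\ne1$. Then the Cox ring of $X$ is finitely generated and $\Aut(X)$ is an affine algebraic group. If $\KK$ acts non-trivially on $X$, then every nef line bundle on $\tilde X$ is globally generated and $X$ has rational singularities.
\end{theorem}

Galindo, Monserrat and Moreno-\'Avila~\cite{GMM} obtained finite generation for blow-ups of $\FF_n$ when $n$ is large compared with the configuration of centres. Our proof uses the vector field instead.

Finally, we consider open orbits. An \emph{additive action} on $X$ is an effective action of $\KK^2$ with an open orbit. We count such actions up to automorphisms of $X$ and of $\KK^2$.

\begin{theorem}\label{thm:almhom}
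Let $X$ and $T$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] The group $\Aut(X)$ has an open orbit if and only if $X$ is toric, or there is a marked ruling with $\rho>0$ for which $\zeta=1$, or $T=T_{a,b}$ with $a\ge1$.
\item[(ii)] There is an additive action on $X$ if and only if some marked ruling has $\rho>0$ and $\zeta=1$.
\item[(iii)] In the situation of (ii), the additive action is unique if $\rho=1$. If $\rho\ge2$ and $T$ is trivial or equals $T_{1,\rho}$, then the additive actions are parametrized by a line modulo a finite group. In all other cases there are exactly two.
\end{enumerate}
\end{theorem}

The study of additive actions on surfaces was begun by Hassett and Tschinkel~\cite{HT}, who asked whether they can have moduli. Theorem~\ref{thm:almhom} extends the results on del Pezzo surfaces~\cite{DL}, toric surfaces~\cite{Dz} and $\KK^*$-surfaces~\cite{HH}, and those of Mondal~\cite{Mo} and Perepechko~\cite{Pe}, to all rational surfaces.

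The article is organized as follows. Section~\ref{sec:rulings} expresses the depth of a fibre component as the order of a two-form. Contracting vector fields with this form turns their regularity into a condition on distances, as we show in Section~\ref{sec:fields}. Theorems~\ref{thm:main} and~\ref{thm:cox} are proved in Sections~\ref{sec:structure} and~\ref{sec:cox}. In Section~\ref{sec:realize} we realize the connected groups and then remove unwanted components by further blow-ups. Section~\ref{sec:almhom} treats open orbits.

\tableofcontents

\section{Rulings and their degenerate fibres}\label{sec:rulings}

We introduce coordinates adapted to a marked ruling and compute the orders of some functions and forms along the fibre components. A \emph{negative curve} is an irreducible curve of negative self intersection.

\begin{reminder}\label{rem:blanchard}
Blanchard's lemma~\cite[Prop.~4.2.1]{BSU} says that an action of a connected algebraic group descends along any proper morphism $\varphi\colon X\to Y$ with $\varphi_*\mathcal O_X=\mathcal O_Y$. Hence $\Aut(\tilde X)^0=\Aut(X)^0$, and blowing up a point of a smooth surface replaces $\Aut(X)^0$ with the unit component of the stabilizer of that point. The group $\Aut(X)^0$ leaves every negative curve invariant. For smooth $X$, its Lie algebra is the space of global vector fields.
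\end{reminder}

Until the end of Section~\ref{sec:structure}, the surface $X$ is smooth and rational of Picard number at least three, and $G:=\Aut(X)^0$. Then $X$ has a ruling, and every ruling has a degenerate fibre. Every ruling also has a negative section. Indeed, contract to a Hirzebruch surface and take the proper transform of its negative section or, for $\FF_0$, of a section of square zero through a blown-up point.

\begin{construction}\label{constr:coord}
Let $(\pi,S)$ be a marked ruling and $n:=-S^2$. The root of a degenerate fibre $F$ has multiplicity one. As $K_X\cdot F=-2$, the fibre contains a $(-1)$-curve other than the root. Contracting such curves successively gives $X\to\FF_n$, an isomorphism near $S$.

\emph{Standard coordinates} are the usual coordinates $x,y$ on $\FF_n$. Thus $x$ is a coordinate on the base, $S=\{y=\infty\}$, and $y/x^n$ is a fibre coordinate near $x=\infty$. The automorphisms of $\FF_n$ are
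$$
(x,y)\ \mapsto\ \Bigl(\frac{\alpha x+\beta}{\gamma x+\delta},\ \frac{y+q(x)}{(\gamma x+\delta)^n}\Bigr),\qquad \alpha\delta\ne\beta\gamma,\quad\deg q\le n.
$$
We always place a degenerate fibre over $\infty$. Then $G$ lies in the solvable group $\{\gamma=0\}$, so $G=U\rtimes T$ with $U$ unipotent and $T$ a torus. A given torus of $G$ is contained in $\TT^2$ for suitable standard coordinates with a prescribed degenerate fibre over $\infty$. The Lie algebra of $U$ consists of the global vector fields on $X$ of the form $r\partial_x+q(x)\partial_y$ with $r\in\KK$ and $\deg q\le n$.
\end{construction}

Let $E\subseteq X$ be a curve, and let $z,u$ be local coordinates at a general point of $E=\{z=0\}$. Write $\nu_E$ for the order of a function along $E$. For a rational vector field, one-form or two-form, let $\nu_E$ be the minimal order of its coefficients with respect to the basis
$$
z\partial_z,\ \partial_u,\qquad\qquad \frac{dz}{z},\ du,\qquad\qquad\frac{dz}{z}\wedge du,
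$$
respectively. Then $\nu_E(v)\ge0$ means that the vector field $v$ is regular along $E$ and tangent to it. For a two-form $\omega$ and a non-constant function $f$, we have
\begin{equation}\label{eq:orders}
\nu_E(\iota_v\omega)\ =\ \nu_E(v)+\nu_E(\omega),\qquad\quad \nu_E(df)\ =\ \max_{e\in\KK}\,\nu_E(f-e).
\end{equation}
For the second formula, note that in characteristic zero $\nu_E(df)=\nu_E(f)$ holds unless $f$ restricts to a non-zero constant on $E$.

Now fix $c\in\PP_1$. Put $t:=x-c$ and $n_c:=0$ if $c\ne\infty$, and put $t:=1/x$ and $n_c:=n$ if $c=\infty$. For a component $E$ of the fibre over $c$, we have $m_E=\nu_E(t)$ and $\nu_E(dt/t)=0$. Define
$$
\omega_c\ :=\ \frac{dt}{t}\wedge dy,\qquad\qquad \lambda_E\ :=\ \frac{\nu_E(\omega_c)}{m_E}.
$$

\begin{lemma}\label{lem:depth}
We have $\lambda_E=d(E)-n_c$.
\end{lemma}

\begin{proof}
This is clear for the root. We follow the blow-ups leading from $\FF_n$ to $X$ and check that $\lambda$ increases by the edge length along each edge pointing away from the root. The centres are not on $S$, and near them $\omega_c$ has no zeros or poles outside the fibre.

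If the centre lies on just one component $E$, then the new curve has multiplicity $m_E$, and the order of $\omega_c$ along it is $\nu_E(\omega_c)+1$. So $\lambda$ increases by $1/m_E$, as required.

If the centre is $E_1\cap E_2$, then the multiplicities $m_1,m_2$ add and so do the orders. The new value of $\lambda$ is the mean of $\lambda_{E_1}$ and $\lambda_{E_2}$ with weights $m_1,m_2$. With $g=\gcd(m_1,m_2)$, it divides the difference $g/(m_1m_2)$ into the parts $g/(m_i(m_1+m_2))$. These are the lengths of the two new edges.
\end{proof}

For a polynomial $P$ of degree at most $n$, let $\Gamma_P\subseteq X$ be the section $y=P(x)$. It is disjoint from $S$ and meets exactly one component $E_P$ of the fibre over $c$, which has multiplicity one. We write $[R_c,E_P]$ for the path from the root to $E_P$.

\begin{lemma}\label{lem:section}
Let $E'$ be the vertex of $[R_c,E_P]$ nearest to $E$. Then $\nu_E(y-P)=m_E\lambda_{E'}$. Thus $\lambda_E-\nu_E(y-P)/m_E$ is the distance of $E$ from $[R_c,E_P]$.
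\end{lemma}

\begin{proof}
The claim holds on $\FF_n$, and we follow the blow-ups again. If the centre lies on $\Gamma_P$, then the new curve prolongs the path, and both $\lambda$ and the order of $y-P$ increase by one. If the centre lies on a single component $E$ and not on $\Gamma_P$, then the new curve has the same multiplicity, order and nearest vertex as $E$.

If the centre is $E_1\cap E_2$, then the new value of $\nu(y-P)/m$ is the weighted mean of the old ones. Either both $E_i$ are on the path, and the new $\lambda$ is the same mean, or $E_1$, $E_2$ and the new curve share their nearest vertex.
\end{proof}

\begin{lemma}\label{lem:interpol}
Assume $\rho(\pi,S)>0$ and choose a component $Z_c$ of multiplicity one in each degenerate fibre. Then there is a polynomial $P$ of degree at most $n$ such that $Z_c$ lies on $[R_c,E_P]$ for every such fibre.
\end{lemma}

\begin{proof}
Fix $c$, and put $Z:=Z_c$ and $y_c:=t^{n_c}y$. Then $\nu_Z(y_c)\ge0$, and $dt/t\wedge dy_c$ has order $d(Z)$ along $Z$. In particular, $d(Z)$ is an integer.

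Let $q(t)$ be a polynomial with $k:=\nu_Z(y_c-q)<d(Z)$ and put $f:=(y_c-q)/t^k$. Then $dt/t\wedge df$ has positive order. As $t$ is a local equation of $Z$, the function $f$ is a constant $e$ on $Z$. Replacing $q$ with $q+et^k$ raises $k$. So we find $q_c$ with $\nu_Z(y_c-q_c)\ge d(Z)$.

The assumption gives $\sum d(Z_c)\le n$. By Hermite interpolation, there is a $P$ of degree at most $n$ with $t^{n_c}P\equiv q_c$ modulo $t^{d(Z_c)}$ for all these $c$. Then $\nu_{Z_c}(y-P)\ge\lambda_{Z_c}$, and Lemma~\ref{lem:section} applies.
\end{proof}

\section{Vertical and horizontal vector fields}\label{sec:fields}

In this section we compute the Lie algebra of $U$. The components of the degenerate fibres are negative curves, and they include the exceptional curves of $X\to\FF_n$. Thus a global vector field $v$ on $\FF_n$ is regular on $X$ if and only if $\nu_E(v)\ge0$ for all these components. By~\eqref{eq:orders}, this means
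\begin{equation}\label{eq:test}
\nu_E(\iota_v\omega_c)\ \ge\ m_E\lambda_E.
\end{equation}

\begin{proposition}\label{prop:vertical}
Put $g(x):=\prod_{c\ne\infty}(x-c)^{\lceil h_c\rceil}$. The global vector fields on $X$ of the form $f(x)\partial_y$ are those with $f=gp$, where $p$ is a polynomial of degree less than $\rho(\pi,S)$.
\end{proposition}

\begin{proof}
We have $\iota_v\omega_c=-f\,dt/t$. By~\eqref{eq:test} and Lemma~\ref{lem:depth}, the conditions are $\ord_c(f)\ge\lceil h_c\rceil$ for $c\ne\infty$ and $\deg f\le n-\lceil h_\infty\rceil$.
\end{proof}

If $U$ moves the base, then the fibre over $\infty$ is the only degenerate one. In this case the Lie algebra of $U$ contains a field
$$
v_P\ :=\ \partial_x+P'(x)\partial_y,\qquad\deg P\le n+1.
$$

\begin{proposition}\label{prop:horizontal}
Assume that the fibre over $\infty$ is the only degenerate one.
\begin{enumerate}
\item[(i)] The field $v_P$ is regular on $X$ if and only if $\deg P\le n$ and every component $E$ of this fibre satisfies
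$$
\lambda_E\ \le\ 1+\max_{e\in\KK}\frac{\nu_E(y-P-e)}{m_E}.
$$
\item[(ii)] If $\rho(\pi,S)>0$, then $v_P$ is regular if and only if $\deg P\le n$ and all components lie within distance one of $[R_\infty,E_P]$. Such a $P$ exists if and only if $\zeta(\pi,S)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\iota_{v_P}\omega_\infty=-t\,d(y-P)$. So~\eqref{eq:orders} and~\eqref{eq:test} yield the inequalities in~(i). If $\deg P=n+1$, then $\nu_E(y)\ge-nm_E$ gives $\nu_E(y-P-e)=-(n+1)m_E$. The inequalities then read $\lambda_E\le-n$, which fails for every component except the root. This proves~(i).

If $\rho(\pi,S)>0$, then $h_\infty\le n$ and thus $\lambda_E\le0$ for all $E$. Lemma~\ref{lem:section} gives $\nu_E(y-P-e)\le0$ for all $e$. If one of these orders is negative, they all coincide. Hence the maximum is attained at $e=0$, and the first claim of~(ii) follows from Lemma~\ref{lem:section}. The second follows from Lemma~\ref{lem:interpol} and $m_{E_P}=1$.
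\end{proof}

A given ruling need not detect $U$ through the number $\rho$. However, some ruling always does.

\begin{proposition}\label{prop:exists}
We have $U\ne1$ if and only if $\rho(\pi,S)>0$ for some marked ruling.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:vertical} gives one implication. Let $U\ne1$ and take any marked ruling. We may assume $\rho(\pi,S)=0$. Then $U$ is one-dimensional and generated by some $v_P$ with $\deg P\le n$, and there is only one degenerate fibre.

The sections $\Gamma_{P+e}$, where $e\in\KK$, are orbit closures of $U$. For general $e$ they are linearly equivalent, so $\Gamma_{P+e}^2\ge0$. On $\FF_n$ such a section has square $n$. Each blow-up on it lowers its square by one and raises the depth of the component it meets by one. Hence
$$
\Gamma_{P+e}^2\ =\ n-d(E_{P+e})\ =\ -\lambda_{E_{P+e}}.
$$
Suppose that this number is positive for general $e$. By Lemma~\ref{lem:section}, every component $E$ then satisfies $\nu_E(y-P-e)/m_E\le-1$. Being negative, this order is the same for all $e\in\KK$. Proposition~\ref{prop:horizontal}~(i) yields $\lambda_E\le0$ for all $E$. This means $h_\infty\le n$, contradicting $\rho(\pi,S)=0$.

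Thus the general $\Gamma_{P+e}$ are smooth rational curves of square zero. They are fibres of a ruling $\pi'$, on whose base $U$ acts trivially. For a negative section $S'$ of $\pi'$, Proposition~\ref{prop:vertical} gives $\rho(\pi',S')>0$.
\end{proof}

\section{The unit component}\label{sec:structure}

It remains to find the torus and to choose coordinates that suit $U$ and $T$ simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $X=\tilde X$. The first two assertions are contained in Construction~\ref{constr:coord} and Proposition~\ref{prop:exists}. Fix a marked ruling with $\rho>0$.

\smallskip\noindent
\emph{The torus, if there is no branch component.}
Each degenerate fibre is a chain starting at its root. Its last component $Z_c$ has multiplicity one. Indeed, each centre in $X\to\FF_n$ must be a node or a point of the current last component, since any other centre creates a branch component, which then persists.

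If there are at most two degenerate fibres, place them over $\infty$ and $0$. Replace $y$ with $y-P$, where $P$ is as in Lemma~\ref{lem:interpol}. Then Lemma~\ref{lem:section} gives $\nu_E(y)=m_E\lambda_E$ for all fibre components. As $\iota_{y\partial_y}\omega_c=-y\,dt/t$, the field $y\partial_y$ is regular by~\eqref{eq:test}.

If there are at least three degenerate fibres, then $G$ acts trivially on the base, and $T_{0,1}$ is a maximal torus. Otherwise, we have $\iota_{x\partial_x}\omega_c=\pm dy$ for $c=0,\infty$, and $\nu_E(dy)\ge\nu_E(y)$. So $x\partial_x$ is regular as well and $\TT^2\subseteq G$.

\smallskip\noindent
\emph{The torus, if there is a branch component $B$.}
The curve $B\cong\PP_1$ contains three fixed points of $G$, so it is fixed pointwise. Assume $T\ne1$, and choose standard coordinates with $B$ over $\infty$ and $T\subseteq\TT^2$.

The torus $T$ acts faithfully on the normal line at a general point of $B$. So $T\cong\KK^*$, and there are local coordinates with $B=\{z=0\}$ in which $s\in\KK^*$ acts by $(z,u)\mapsto(s^{-1}z,u)$. A semi-invariant function or two-form of weight $k$ then has order $-k$ along $B$. Let $a$ and $b_0$ be the weights of $x$ and $y$. They are coprime, and $\omega_\infty$ has weight $b_0$. Therefore
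$$
a\ =\ m_B,\qquad\qquad b_0\ =\ -m_B\lambda_B\ =\ a(n-d(B)).
$$
As $a>0$, all degenerate fibres lie over $0$ and $\infty$. Thus $g=x^{\lceil h_0\rceil}$, and $y/g$ has the weight
$$
b\ =\ a\bigl(n-d(B)-\lceil h_0\rceil\bigr)\ =\ a\bigl(\rho-1+\lceil h_\infty\rceil-d(B)\bigr).
$$
A branch component has a neighbour of larger depth. So $d(B)<h_\infty$ and $b>a(\rho-1)$.

Let $B'$ be any branch component. It is fixed pointwise too, with normal weight $\pm1$. If the weight is $-1$, then $B'=B$, since each of the two curves is swept out by the limits of general points for $s\to\infty$. If the weight is $+1$, then $B'$ lies over $0$, and the same computation gives $b_0=a\,d(B')<a\lceil h_0\rceil$. This contradicts $b>0$.

\smallskip\noindent
\emph{The coordinates.}
In all cases $T$ is now diagonal in $x,y$. It is also diagonal in $x,y/g$, because $g$ is a power of $x$ whenever $T$ moves the base. If $\zeta=0$, then Propositions~\ref{prop:vertical} and~\ref{prop:horizontal} show that $U=U_{\rho,0}$ in the coordinates $x,y/g$.

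If $\zeta=1$, then $g=1$, and the Lie algebra of $U$ is spanned by $\partial_y,\ldots,x^{\rho-1}\partial_y$ and some $v_P$. We can choose $v_P$ to be an eigenvector of $T$, with $P(0)=0$. Then every monomial of $P$ has the same weight as $y$. In the coordinates $x,y-P$, the torus is still diagonal with the same weights, and $v_P=\partial_x$. Thus $U=U_{\rho,1}$.
\end{proof}

\begin{example}\label{ex:dp}
Blow up a point of $\FF_2\setminus S$, then the node of the resulting fibre, and then $k$ times a general point of the newest exceptional curve. For $k=1,2,3$ we obtain the minimal resolutions of the del Pezzo surfaces of degree $5,4,3$ with a singularity $A_4,D_5,E_6$, respectively. These are known to be $\KK^*$-surfaces.

The degenerate fibre has two components of multiplicity one, of depths $0$ and $1$. Between them lies a branch component $B$ with $m_B=2$ and $d(B)=1/2$. A chain of $k$ components of multiplicity two and of total length $k/2$ is attached to $B$. So the height is $(k+1)/2$, and Theorem~\ref{thm:main} gives
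$$
U_{2,1}\rtimes T_{2,3},\qquad U_{1,1}\rtimes T_{2,3},\qquad U_{1,0}\rtimes T_{2,3}.
$$
This agrees with the cases 5F, 4L and 3J of~\cite{MS}.
\end{example}

\section{Nef divisors and Cox rings}\label{sec:cox}

A vertical vector field forces the degrees in a natural filtration of a direct image to be monotone. This observation gives Theorem~\ref{thm:cox}.

\begin{proposition}\label{prop:nef}
Let $X$ be smooth with a marked ruling such that $\rho(\pi,S)>0$. Then the effective cone of $X$ is generated by $S$ and the components of the degenerate fibres. Every nef line bundle $L$ on $X$ is globally generated and satisfies $H^1(X,L)=0$.
\end{proposition}

\begin{proof}
Let $v=f(x)\partial_y$ be a non-zero global vector field. The additive group generated by $v$ has a fixed point in every non-empty complete linear system. Its invariant curves are $S$ and the fibre components. This proves the first claim.

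Write $L=\mathcal O_X(D)$, where $D$ is the sum of $kS$ and a divisor supported in fibres. Here $k\ge0$. We use Lipman's theorem~\cite[Thm.~12.1]{Li}: for a proper morphism $\pi$ with fibres of dimension at most one and $R^1\pi_*\mathcal O=0$, every $\pi$-nef line bundle is $\pi$-generated and has vanishing $R^1\pi_*$. Consider the sheaves
$$
\mathcal E_j\ :=\ \pi_*\mathcal O_X(D-(k-j)S),\qquad j=-1,\ldots,k.
$$
The generic stalk of $\mathcal E_j$ consists of the polynomials in $y$ of degree at most $j$ over $\KK(x)$. For $j\ge0$, the quotient $Q_j:=\mathcal E_j/\mathcal E_{j-1}$ is a non-zero subsheaf of a line bundle on $S$, hence a line bundle. As $L$ is $\pi$-generated, we have $Q_k=L|_S$.

The field $v$ is tangent to $S$ and to all fibre components, and it annihilates $x$. So it acts on each $\mathcal E_j$ by an $\mathcal O_{\PP_1}$-linear map. It lowers the degree in $y$ by exactly one and thus induces non-zero maps $Q_j\to Q_{j-1}$ for $j\ge1$. Consequently,
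$$
\deg Q_0\ \ge\ \deg Q_1\ \ge\ \ldots\ \ge\ \deg Q_k\ =\ L\cdot S\ \ge\ 0.
$$
Hence $\pi_*L=\mathcal E_k$ is globally generated and has no first cohomology. By Lipman's theorem, the same holds for $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
The group $\Aut(X)^0$ contains $\KK$ or $\KK^*$. Rational $\KK^*$-surfaces have finitely generated Cox ring by~\cite{HS}. All claims are well known if $\tilde X$ is $\PP_2$ or $\FF_n$. So assume that $\KK$ acts non-trivially and that $\tilde X$ has Picard number at least three. Then Propositions~\ref{prop:exists} and~\ref{prop:nef} apply to $\tilde X$.

A smooth rational surface with polyhedral effective cone on which all nef divisors are semiample has finitely generated Cox ring~\cite[Cor.~2.6]{AHL}. The Cox ring of $X$ is a quotient of that of $\tilde X$; see~\cite[Prop.~4.1.3.1]{ADHL}. Let $\sigma\colon\tilde X\to X$ be the resolution and $M$ a sufficiently ample line bundle on $X$. Then $H^1(\tilde X,\sigma^*M)=0$, and the Leray spectral sequence gives $R^1\sigma_*\mathcal O_{\tilde X}=0$.

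In every case, the nef cone of $\tilde X$ is rational polyhedral. The sum of the primitive generators of its extremal rays is an ample class fixed by $\Aut(\tilde X)$. So $\Aut(\tilde X)$ is an affine algebraic group. Its subgroup $\Aut(X)$ contains the unit component and is therefore affine algebraic too.
\end{proof}

\section{Realizing a given group}\label{sec:realize}

We prove Theorem~\ref{thm:inverse}, beginning with the unit components.

\begin{proposition}\label{prop:realize}
Each group listed in Theorem~\ref{thm:inverse}~(i)--(iii) is conjugate to $\Aut(X)^0$ for a smooth rational surface $X$ of Picard number at least three.
\end{proposition}

\begin{proof}
First blow up $k\ge2$ points of the section $y=0$ of $\FF_n$. There are $k$ degenerate fibres of height one and no branch component. For $n=1$, the group $U$ is trivial by Proposition~\ref{prop:vertical}, since it cannot move the base. We obtain $\TT^2$ for $k=2$ and $T_{0,1}$ for $k=3$. For $k=3$ and $n=\rho+2$, we obtain $U_{\rho,0}\rtimes T_{0,1}$.

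Next take $h\ge3$ and $n=\rho-1+h$. Starting from $\FF_n$, blow up $h$ times the point where the section $y=0$ meets the fibre over $\infty$. That fibre becomes a chain $C_0,\ldots,C_h$ with multiplicities one and $\lambda_{C_j}=j-n$. This toric surface has the group $U_{\rho,1}\rtimes\TT^2$.

Blowing up a general point on each of $C_1$ and $C_2$ changes neither $\rho$ nor $\zeta$, and it creates two branch components. By Theorem~\ref{thm:main}, the group becomes $U_{\rho,1}$.

Now let $a\ge1$ and $b>a(\rho-1)$, and choose $h$ such that $n>b/a$. Then $-b/a$ lies strictly between $\lambda_{C_0}$ and $\lambda_{C_h}=1-\rho$. Blowing up a node adds the pairs $(m_E,m_E\lambda_E)$ of the two components. So, by blowing up nodes of the toric surface, we produce an inner component $B$ of the chain with the pair $(a,-b)$. The invariant function $y^a/x^b$ is a coordinate on $B$, hence $T_{a,b}$ fixes $B$ pointwise. Blow up a general point of $B$. The new curve has distance $1/a$ from the chain and satisfies $\lambda=(1-b)/a\le1-\rho$. Thus $\rho$ and $\zeta$ are unchanged and $B$ is a branch component. The group is $U_{\rho,1}\rtimes T_{a,b}$.

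In the last three constructions, the group is $U_{\rho,1}\rtimes T$ in the coordinates $x,y$ themselves. Blowing up the point of $S$ over $x=0$ replaces it with $U_{\rho,0}\rtimes T$.
\end{proof}

Now let $H$ be as in Theorem~\ref{thm:inverse} with $G:=H^0=U\rtimes T$ in the list. Let $X_0$ be a surface for $G$ as in Proposition~\ref{prop:realize}. Choose representatives $\eta_1=1,\ldots,\eta_k$ of $H/G$. The closure of the image of the rational map
$$
X_0\ \dashrightarrow\ X_0^k,\qquad p\ \mapsto\ (\eta_1p,\ldots,\eta_kp)
$$
carries a regular $H$-action. So does the minimal resolution $Y$ of its normalization. As $Y$ dominates $X_0$, we have $\Aut(Y)^0=G$. By Theorem~\ref{thm:cox}, the group $A:=\Aut(Y)$ is affine algebraic, and $G\subseteq H\subseteq A$.

By an \emph{equivariant blow-up} of $Y$ we mean a sequence of blow-ups of finite $A$-orbits. It does not change the unit component of the automorphism group. Every $G$-invariant divisorial valuation is given by a curve on some equivariant blow-up, as one sees by repeatedly blowing up the orbit of its centre.

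\begin{lemma}\label{lem:free}
Some equivariant blow-up of $Y$ contains a negative curve $C$ whose stabilizer in $A$ equals $G$.
\end{lemma}

\begin{proof}
By Mostow's theorem~\cite{Mos}, we have $A=U\rtimes W$ with a reductive group $W$ such that $W^0=T$.

\smallskip\noindent
\emph{Let $\dim T=2$.}
As $T$ has an open orbit, it is its own centralizer. So the finite group $W/T$ acts faithfully on the lattice of one-parameter subgroups of $T$. Take a point where two negative curves meet. It corresponds to a two-dimensional cone in the fan of $Y$. The primitive vectors in the interior of this cone give curves that arise by blowing up nodes, and these curves are $G$-invariant. Choose a vector that is fixed by no non-trivial element of $W/T$.

\smallskip\noindent
\emph{Let $\dim T\le1$.}
It suffices to find a curve $B$ on an equivariant blow-up whose pointwise stabilizer in $A$ is $G$. Indeed, a general point of $B$ then has stabilizer $G$, and we can take for $C$ the exceptional curve over it.

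Some equivariant blow-up contains a curve $B_0$ that is fixed pointwise by $G$. If $U=1$, take the valuation of the curve $y=0$. If $U\ne1$ and $\dim T=1$, then Theorem~\ref{thm:main} provides a branch component or a negative section meeting three degenerate fibres. If $T=1$, blow up the orbit of a point where two negative curves meet. The exceptional curve has two fixed points, so the unipotent group $G$ acts trivially on it.

The pointwise stabilizer of $B_0$ in $A$ has the form $U\rtimes W_0$ with $T\subseteq W_0\subseteq W$. It is also the stabilizer of a general point $q\in B_0$. The reductive group $W_0$ acts faithfully on the tangent space at $q$, so it embeds into $\KK^*$ via the normal line of $B_0$. If $\dim T=1$, this forces $W_0=T$, and we take $B=B_0$.

If $T=1$, then $W_0$ is finite cyclic. In suitable local coordinates at $q$ with $B_0=\{z=0\}$, it acts by $(z,u)\mapsto(\varepsilon z,u)$. Blow up $q$, and then the point where the exceptional curve meets $B_0$, both together with their $A$-orbits. The second exceptional curve $B$ has two $G$-fixed points, so $G$ fixes it pointwise. The function $z/u^2$ is a coordinate on $B$, so $W_0$ acts faithfully on it. An element of $A$ that fixes $B$ pointwise also fixes $q$, and therefore lies in $G$.
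\end{proof}

\begin{lemma}\label{lem:prepare}
The blow-up $Y_1\to Y$ in Lemma~\ref{lem:free} can be chosen as follows. The negative curves of $Y_1$ form a simple normal crossing divisor $D$, each component of $D$ contains a node, and every $G$-invariant curve through a node belongs to $D$.
\end{lemma}

\begin{proof}
If $G$ has an open orbit, let $Z$ be the union of all $G$-invariant curves. Otherwise the field of invariants is rational of transcendence degree one. After an equivariant blow-up, it defines an $A$-equivariant morphism to $\PP_1$ whose general fibres are orbit closures. An invariant curve that dominates $\PP_1$ consists of fixed points, so there are only finitely many. In this case, let $Z$ be the union of these curves, of the fibres through the singular points of their union, and of the reducible fibres.

In both cases, $Z$ is $A$-invariant and contains all negative curves. It also contains every $G$-invariant curve through one of its singular points. These properties persist if we blow up an orbit of singular points and pass to the total transform.

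Each component of $Z$ contains a singular point of $Z$. Indeed, given a marked ruling, every curve meets $S$ or a component of a degenerate fibre that differs from the curve itself. So we can blow up singular points until $Z$ has simple normal crossings and all its components are negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
If $\tilde X$ has Picard number at most two, then $\Aut(X)$ is $\Aut(\PP_2)$ or some $\Aut(\FF_n)$. Otherwise $\Aut(X)^0$ is in the list by Theorem~\ref{thm:main}. Here we use that every torus in the plane Cremona group is conjugate to $T_{0,1}$ or $\TT^2$, unless it is trivial. This proves necessity.

Conversely, let $Y_1$, $C$ and $D=\sum D_i$ be as in Lemmas~\ref{lem:free} and~\ref{lem:prepare}. Choose integers $k_i\ge3$ that are constant on the $H$-orbits of components of $D$. Blow up every node of $D$. Then, for each of the two branches $D_i$ at the node, blow up $k_i$ more times the point where the proper transform of this branch meets the exceptional locus. We obtain a smooth surface $X$ on which $H$ acts, and $\Aut(X)^0=G$.

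The negative curves of $X$ are $G$-invariant. By Lemma~\ref{lem:prepare}, they are therefore the exceptional curves of $X\to Y_1$ and the proper transforms of the $D_i$. The former have self intersection $-1$, $-2$ or $-3$. If $D_i$ contains $r_i$ nodes, then its proper transform has self intersection
$$
D_i^2-r_i(k_i+1)\ \le\ -5.
$$
Choose the $k_i$ such that these numbers differ for different $H$-orbits.

Then every $\varphi\in\Aut(X)$ preserves the exceptional locus of $X\to Y_1$ and each $H$-orbit of proper transforms. The exceptional locus of $X\to Y$ is a union of such sets. Hence $\varphi$ descends to $Y$, that is, $\varphi\in A$. Moreover, $\varphi(C)=\eta(C)$ for some $\eta\in H$. Lemma~\ref{lem:free} gives $\varphi\in\eta G\subseteq H$. Thus $\Aut(X)=H$.
\end{proof}

\section{Almost homogeneous surfaces}\label{sec:almhom}

With the explicit form of the group at hand, the classification of open orbits reduces to a short computation.

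\begin{proof}[Proof of Theorem~\ref{thm:almhom}]
We prove (i) and~(ii). If $U=1$, then an open orbit exists exactly if $X$ is toric, and there is no additive action. If $U\ne1$, we use the coordinates of Theorem~\ref{thm:main}. The group contains the translations of $y$, so it has an open orbit if and only if it moves $x$. This gives~(i). The image of an additive action lies in $U$, which forces $\zeta=1$. Conversely, $U_{\rho,1}$ contains all translations of $x$ and $y$. This gives~(ii).

We turn to~(iii). The Lie algebra of an additive action contains a field $\partial_x+p(x)\partial_y$ with $\deg p<\rho$, and a non-zero field $f(x)\partial_y$ commuting with it. So $f$ is constant, and the additive actions correspond to the subalgebras
$$
\mathfrak a_p\ =\ \langle\,\partial_y,\ \partial_x+p(x)\partial_y\,\rangle,\qquad\deg p<\rho.
$$
For $\rho=1$ there is only one of them.

Let $\rho\ge2$. Conjugation by $y\mapsto y+q(x)$, where $\deg q<\rho$, adds $q'$ to $p$. Translations of $x$ preserve the coefficient $e$ of $x^{\rho-1}$ in $p$. So the $U$-conjugacy classes are parametrized by $e\in\KK$. An element $(s_1,s_2)\in T$ multiplies $e$ by $s_2s_1^{-\rho}$.

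This character is trivial on $T$ precisely if $T=1$ or $T=T_{1,\rho}$. In that case the classes under $\Aut(X)^0$ form a line, and $\Aut(X)/\Aut(X)^0$ is finite by Theorem~\ref{thm:cox}. Otherwise there are two classes, $e=0$ and $e\ne0$. Only the subalgebras of the first class are normalized by a maximal torus. Hence the two classes remain distinct under $\Aut(X)$.
\end{proof}

\begin{example}
For $n\ge2$, blow up two points of $\FF_n\setminus S$ in the same fibre. The root is a branch component, and the group is $U_{n,1}\rtimes T_{1,n}$. So the additive actions have moduli, as found in~\cite{Pe}. Blowing up a general point on each of $C_1$ and $C_2$ as in Proposition~\ref{prop:realize}, with $\rho\ge2$, gives surfaces with moduli of additive actions and no torus action.

By Example~\ref{ex:dp}, the quintic del Pezzo surface with an $A_4$-singularity has exactly two additive actions. The preprint~\cite{Mo} states a one-parameter family for this surface, but the members with non-zero parameter are conjugate under $T_{2,3}$.
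\end{example}

\end{document}
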